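\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\frontier}{\textsc{Frontier}}
\newcommand{\rev}{\textsc{Rev}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ind}[1]{\mathbf{1}_{#1}}
\newcommand{\pos}{\alpha^{\mathrm{PoS}}}

\title{Proof-of-Stake Mining Games:\\ A Short Proof that Honest Mining is an Equilibrium}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a longest-chain proof-of-stake protocol with a perfect randomness beacon, a miner can withhold blocks and choose their predecessors later. Ferreira and Weinberg proved that this does not help a miner with at most $30.8\%$ of the stake. Their proof uses six reductions of the strategy space, a recurrence theorem for an infinite-state Markov decision process, and an analysis of its value function.

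We give a direct proof of about three pages, which covers every stake up to $31.4\%$. Each round is charged one of six amounts. Under any strategy, the charges bound the miner's excess number of blocks, and no charge has positive expectation.
\end{abstract}

\section{Introduction}

A longest-chain blockchain asks its miners to publish each block immediately, on top of the longest chain. Nothing enforces this, and a large enough miner gains by deviating~\cite{ES}. Proof-of-stake allows more deviations than proof-of-work, because a block's predecessor need not be fixed until the block is published.

Ferreira and Weinberg~\cite{FW} study the resulting game when block creators are chosen by perfect external randomness. Let $\pos$ be the supremum of the stakes up to which honest mining is a best response to honest mining. Their main theorem~\cite[Theorem~6.1]{FW}, whose proof occupies most of their paper, states that $\pos\geq 0.308$. They also give a strategy showing that $\pos<0.325$. This paper gives a simpler proof of the main theorem.

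\begin{itemize}
\item We prove that honest mining is a best response whenever the stake $\alpha\leq 1/3$ satisfies
\begin{equation}\label{eq:condition}
\alpha(1-\alpha)^2\leq(1-2\alpha)^2+\alpha^4,
\end{equation}
and in particular for all $\alpha\leq0.314$ (Theorem~\ref{thm:main}). The argument of~\cite{FW} requires~\eqref{eq:condition} without the term $\alpha^4$, that is, $\alpha\leq 0.30797\ldots$, which is rounded there to $0.308$.
\item The proof treats every strategy as it is. It may be randomized, depend on the whole history, fork its own blocks, or revive abandoned branches. We use only the gambler's ruin formula, Fatou's lemma and the law of large numbers.
\end{itemize}

\subsection{Brief Technical Overview}

The proof in~\cite{FW} first determines what an optimal strategy looks like. It shows that one may assume the strategy to be timeserving, orderly, longest-chain mining, trimmed, checkpoint preserving and opportunistic, and then positive recurrent. It then compares the values of individual states.

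We skip all of these steps and follow a single integer, the attacker's \emph{lead}. We define it using only the honest blocks that have never left the longest chain, which makes it obey simple rules under every strategy. An attacker profits by forking honest blocks, and we pay for each such block according to the lead at its creation. At lead two or more, we pay in full in advance. At lead one, the block can be forked only if the attacker later outmines the rest of the network, and we pay only on that event. At lead zero we pay nothing: forking such a block burns an extra unit of lead, which is worth more than the block.

\subsection{Related Work}

Eyal and Sirer~\cite{ES} introduce selfish mining in the proof-of-work game. Sapirshtein, Sompolinsky and Zohar~\cite{SSZ} linearize the payoff, as we do, and compute a threshold of about $0.329$. Lee~\cite{Lee} corrects and certifies their upper bounds. Kiayias, Koutsoupias, Kyropoulou and Tselekounis~\cite{KKKT} prove the bound $0.308$ for proof-of-work, and Sakurai, Nakai and Shudo~\cite{SNS} obtain nearly tight bounds from a reduction to canonical actions and linear programming. These results do not cover an attacker who chooses predecessors late. For proof-of-stake without external randomness, Brown-Cohen, Narayanan, Psomas and Weinberg~\cite{BNPW} show that even small miners can profit by deviating.

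The closest work is~\cite{FW}. As we recall it, Hein's thesis~\cite{Hein} builds on that paper's framework and narrows $\pos$ to roughly $[0.3189,0.3235]$. We were unable to consult the thesis, and we claim no record for our constant.

Several ingredients below are borrowed. A potential that is affine in the lead appears in~\cite{KKKT}. Bounding the value of a tie by a gambler's ruin probability is a step of~\cite{FW}. Our notion of reach adapts the one used to prove consistency of proof-of-stake protocols~\cite{KRDO,BKMQR}. Mueller-Frank, Pan and Tamuz~\cite{MPT} handle arbitrary deviations from a different protocol by accounting for displaced honest blocks. What we add is the restriction of reach to blocks that were never forked, and the charging argument that this permits.

\subsection{Roadmap}

Section~\ref{sec:model} states the model. Section~\ref{sec:lead} analyzes the lead, Section~\ref{sec:charging} defines the charges, and Section~\ref{sec:nash} proves the theorem. For completeness, Appendix~\ref{sec:nsm} verifies the upper bound on $\pos$ from~\cite{FW}.

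\section{Model}\label{sec:model}

The game is that of~\cite{FW}. Miner~1 is the attacker and has stake $0<\alpha<1/2$. Miner~2 is the rest of the network and has stake $\beta:=1-\alpha$.

\paragraph{Blocks.} In round $n=1,2,\ldots$, Miner $\gamma_n$ creates block $n$. The $\gamma_n\in\{1,2\}$ are independent, with $\Pr[\gamma_n=1]=\alpha$. Initially only the genesis block $0$ is published. A block is published at most once, and at that moment it receives a permanent pointer to a published block with a smaller label. The published blocks thus form a tree, and the \emph{height} $h(b)$ is the distance from $b$ to $0$.

\paragraph{Longest Path.} The \emph{longest path} joins $0$ to a published block of maximum height, its \emph{tip}. Ties go to the block published first, and then to the smaller label. We write $H$ for the height of the tip. The honest strategy $\frontier$ publishes each new block at once, pointing to the tip. Miner~2 always plays $\frontier$.

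\paragraph{Rounds.} Round $n$ has two steps.
\begin{enumerate}
\item \emph{Creation.} Block $n$ is created. If it belongs to Miner~2, it is published on the tip.
\item \emph{Publication.} Miner~1 publishes any set of its unpublished blocks, possibly none, with any valid pointers. These may point to blocks published in the same step.
\end{enumerate}
Miner~1's choice may depend on $\gamma_1,\ldots,\gamma_n$ and on private coins independent of $\gamma$. By the tie-breaking rule, a publication step either increases $H$ or leaves the longest path unchanged. Each block of Miner~2 increases $H$, so \emph{Miner~2's blocks have distinct heights}.

\paragraph{Payoffs.} Let $A$ be the number of Miner~1's blocks on the longest path. A subscript $n$ denotes a value at the end of round $n$. The revenue of Miner~1's strategy $\pi$ is
\[
\rev(\pi):=\E\Big[\liminf_{n\to\infty}A_n/H_n\Big].
\]
By the law of large numbers, $\rev(\frontier)=\alpha$.

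\section{Tracking the Lead}\label{sec:lead}

In this section and the next, fix any sequence $\gamma$ and any valid actions of Miner~1.

\begin{definition}[Survivors]
A block of Miner~2 is \emph{forked} when it first leaves the longest path. It counts as forked from then on, even if it returns. The \emph{survivors} are the genesis block and the blocks of Miner~2 that exist and have not been forked.
\end{definition}

All survivors lie on the longest path. A step that forks one of them also forks all higher ones.

\begin{definition}[Reach, Lead and Type]
The \emph{reach} of a survivor $b$ is
\[
\rho(b):=h(b)+\#\{\text{blocks created so far by Miner 1 after } b\}-H.
\]
The count includes published and unpublished blocks. The \emph{lead} $L$ is the largest reach of a survivor. Round $t$ and block $t$ have \emph{type} $0$, $1$ or $2$ according as $L_{t-1}=0$, $L_{t-1}=1$ or $L_{t-1}\geq2$.
\end{definition}

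The first lemma shows that these three cases are exhaustive.

\begin{lemma}[Reach Lemma]\label{lem:reach}
After every step, the highest survivor $b$ has $\rho(b)\geq0$. In particular, $L\geq0$.
\end{lemma}
\begin{proof}
Descendants of $b$ are created after $b$. So it suffices to find, at each height $i$ with $h(b)<i\leq H$, a descendant of $b$ owned by Miner~1. Consider the block at height $i$ on the longest path. If Miner~1 owns it, we are done. Otherwise it has been forked, because $b$ is the highest survivor. Just after it was forked, the longest path contained $b$ and a different block of height $i$. That block belongs to Miner~1, since Miner~2's blocks have distinct heights.
\end{proof}

Each step changes the reach of all continuing survivors by the same amount:
\begin{equation}\label{eq:shift}
\begin{cases}
+1&\text{if Miner 1 creates a block,}\\
-1&\text{if Miner 2 creates a block,}\\
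-k&\text{if a publication step increases $H$ by $k$.}
\end{cases}
\end{equation}
A new block of Miner~2 has reach $0$. Hence a creation step changes the lead from $L$ to $L+1$ if the block is Miner~1's, and to $\max\{L-1,0\}$ if it is Miner~2's. The second lemma deals with publication steps.

\begin{lemma}[Fork Lemma]\label{lem:fork}
Suppose the publication step of round $n$ increases $H$ by $k\geq1$.
\begin{enumerate}[label=(\roman*)]
\item If it forks $z$ blocks of type $0$, the lead drops by at least $k+z$. In particular, no such step is possible when the lead is $0$.
\item If it forks a block $t$ of type $1$, then Miner~1 created more blocks than Miner~2 in rounds $t+1,\ldots,n$.
\end{enumerate}
\end{lemma}
\begin{proof}
\emph{Proof of (i).} When Miner~2 creates a block of type $0$, it has reach $0$ and all lower survivors have reach at most $-1$. By~\eqref{eq:shift}, its reach exceeds theirs for as long as it survives. Let $L'$ be the lead after the step, attained by a survivor $b$. Before the step, $b$ had reach $L'+k$. The $z$ blocks lie above $b$, so their reaches were distinct integers greater than $L'+k$. The lead was therefore at least $L'+k+z$. The last claim follows from $L'\geq0$.

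\emph{Proof of (ii).} Let $b$ be the highest survivor after the step, so $b<t$. Just after block $t$ was created, the lead was $0$, and so $\rho(b)\leq0$. Now $\rho(b)\geq0$ by Lemma~\ref{lem:reach}. In between, publication steps lowered $\rho(b)$ by at least $k\geq1$. Creation steps must therefore have raised it by at least $1$ in total, which by~\eqref{eq:shift} is the claim.
\end{proof}

\section{Charging the Rounds}\label{sec:charging}

Let $G$ be the number of survivors other than the genesis block. Since $A\leq H-G$, the \emph{score}
\[
S:=\beta H-G\ \geq\ A-\alpha H
\]
bounds the number of blocks that Miner~1 has in excess of its fair share. Assume $\alpha\leq1/3$ and put
\[
\delta:=\frac{\alpha^2}{1-2\alpha}\leq\frac13 .
\]

\begin{definition}[Charges]\label{def:charges}
Let $R_t$ be the event that, for some $n>t$, Miner~1 creates more blocks than Miner~2 in rounds $t+1,\ldots,n$. Let
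\[
Y_t:=\ind{R_t}\cdot\big(1-\delta\,\ind{\gamma_{t+1}=2}\big)\ \geq\ 0 .
\]
The \emph{charge} $c_t$ of round $t$ is given by the following table.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c}
\text{type of round }t&\gamma_t=1&\gamma_t=2\\ \hline
0&\beta&-\alpha\\
1&1+\delta&-1+[\,Y_t\,]\\
2&1+\delta&-\alpha-(1+\delta)+[\,1\,]
\end{array}
\]
The square brackets only mark the terms that pay in advance for forks.
\end{definition}

\begin{proposition}[Charging]\label{prop:charging}
For every $n$, we have $S_n\leq c_1+\cdots+c_n$.
\end{proposition}
\begin{proof}
Value the first unit of lead at $\beta$ and each further unit at $1+\delta$. That is, let $F(0):=0$ and $F(\ell):=\beta+(1+\delta)(\ell-1)$ for $\ell\geq1$. The potential $\Phi:=S+F(L)$ starts at $0$ and is always at least $S$.

\emph{Creation steps.} A block of Miner~1 leaves $S$ unchanged and raises the lead by one. A block of Miner~2 changes $S$ by $\beta-1=-\alpha$ and lowers the lead by one, unless it is $0$. So the creation step of round $t$ changes $\Phi$ by exactly the unbracketed part of $c_t$.

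\emph{Publication steps.} A step that leaves the longest path unchanged does not affect $\Phi$. Suppose a step increases $H$ by $k\geq1$ and forks $z_i$ blocks of type $i$. Then $S$ rises by $\beta k+z_0+z_1+z_2$. By Lemma~\ref{lem:fork}(i), at least $k+z_0$ units of lead are lost. Each is worth at least $\beta$, and all but at most one are worth $1+\delta$. As $k\geq 1$, the value $F(L)$ drops by at least $\beta k+(1+\delta)z_0$. So $\Phi$ rises by at most $z_2+z_1-\delta z_0$.

\emph{Paying for the forks.} Let $Z_i$ be the number of blocks of type $i$ forked by the end of round $n$. It remains to show that the bracketed terms of rounds $1,\ldots,n$ sum to at least $Z_2+Z_1-\delta Z_0$. The terms $[\,1\,]$ cover $Z_2$.

Let $t$ be one of the $Z_1$ forked blocks of type $1$. By Lemma~\ref{lem:fork}(ii), $R_t$ holds. The lead was $0$ just after $t$ was created, so by Lemma~\ref{lem:fork}(i), $t$ was still the tip at the end of round $t$. Thus if $\gamma_{t+1}=2$, block $t+1$ has type $0$ and points to $t$, and it is forked no later than $t$. Summing over these $Z_1$ blocks $t$,
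\[
Z_1-\delta Z_0\ \leq\ \sum_t\big(1-\delta\,\ind{\gamma_{t+1}=2}\big)\ =\ \sum_t Y_t .
\]
The remaining bracketed terms are nonnegative.
\end{proof}

\begin{example}
Let $\gamma$ begin with $1,2,2,1,1$. Suppose Miner~1 waits until round $5$ and then publishes $5\to4\to1\to0$. The rounds have types $0,1,0,0,1$ and charges $\beta,\,-\delta,\,-\alpha,\,\beta,\,1+\delta$. These sum to $3\beta=S_5$, so the bound is exact here.
\end{example}

\section{Nash Equilibrium}\label{sec:nash}

\begin{theorem}\label{thm:main}
Let $\alpha\leq1/3$ satisfy~\eqref{eq:condition}. Then under every strategy of Miner~1, $\liminf_n A_n/H_n\leq\alpha$ almost surely. In particular, for every $\alpha\leq0.314$, $\frontier$ is an optimal strategy against $\frontier$.
\end{theorem}
\begin{proof}
\emph{Step 1: No charge has positive expectation.} The gambler's ruin formula~\cite[Section~XIV.2]{Feller} says that a walk from $0$ with independent steps $+1$ and $-1$, of probabilities $\alpha<\beta$, ever reaches $j\geq1$ with probability $(\alpha/\beta)^j$. Hence
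\[
\E[Y_t]=\Pr[R_t]-\delta\Pr[R_t,\ \gamma_{t+1}=2]
=\frac{\alpha}{\beta}-\delta\beta\Big(\frac{\alpha}{\beta}\Big)^2
=\frac{\alpha-\delta\alpha^2}{\beta}.
\]
The history $\mathcal F_{t-1}$ of the first $t-1$ rounds determines the type of round $t$. The variable $Y_t$ depends only on $\gamma_{t+1},\gamma_{t+2},\ldots$, so $\mathcal F_{t-1}$, $\gamma_t$ and $Y_t$ are independent. Therefore $\E[c_t\mid\mathcal F_{t-1}]$ equals
\begin{align*}
\text{type 0:}\quad&\alpha\beta-\beta\alpha=0,\\
\text{type 1:}\quad&\alpha(1+\delta)-\beta+\alpha-\delta\alpha^2
=\frac{\alpha(1-\alpha)^2-(1-2\alpha)^2-\alpha^4}{1-2\alpha}\leq0,\\
\text{type 2:}\quad&\alpha(1+\delta)-\beta(\alpha+\delta)=\alpha^2-(1-2\alpha)\delta=0.
\end{align*}

\emph{Step 2: The score does not tend to $+\infty$.} Fix an integer $M\geq1$, and let $\tau\leq\infty$ be the first round with $S_\tau<-M$. The event $\{\tau\geq t\}$ is determined by $\mathcal F_{t-1}$. So Proposition~\ref{prop:charging} and Step~1 give
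\[
\E[S_{\min\{\tau,n\}}]\leq\sum_{t=1}^n\E[\ind{\tau\geq t}\,c_t]\leq0 .
\]
In one round $H$ does not decrease and $G$ grows by at most $1$, so $S_{\min\{\tau,n\}}\geq-M-1$. By Fatou's lemma, the event that $\tau=\infty$ and $S_n\to+\infty$ has probability $0$. A sequence tending to $+\infty$ is bounded below, so a union over $M$ gives $\Pr[S_n\to+\infty]=0$.

\emph{Step 3: Revenue.} Almost surely Miner~2 creates infinitely many blocks, and then $H_n\to\infty$. In that case $\liminf_n A_n/H_n>\alpha$ would force $S_n\geq A_n-\alpha H_n\to+\infty$. By Step~2 this has probability $0$. Hence $\rev(\pi)\leq\alpha=\rev(\frontier)$ for every $\pi$.

Finally, on $[0,1/3]$ the left side of~\eqref{eq:condition} increases and the right side decreases. At $\alpha=0.314$ they equal $0.14776\ldots$ and $0.14810\ldots$ respectively. So~\eqref{eq:condition} holds for all $\alpha\leq0.314$.
\end{proof}

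\begin{remark}
The cruder choice $Y_t=\ind{R_t}$ yields exactly the condition $\alpha(1-\alpha)^2\leq(1-2\alpha)^2$ of~\cite{FW}. The extra term $\alpha^4$ records that an attacker who falls behind after a tie must burn a unit of lead to win that tie.
\end{remark}

\section{Conclusion}

The equilibrium theorem of~\cite{FW} follows from two counting lemmas and a table of charges, with no description of optimal strategies. We have not reproved their structural results, which remain of interest at stakes where honest mining is not optimal. Two questions are left open.
\begin{itemize}
\item Our charges pay in full for every block of type $2$, although an attacker who keeps waiting may fail to fork it. Can a finer table determine $\pos$ exactly?
\item Lemma~\ref{lem:reach} uses the rule that each block is published only once. Is there an equally short argument when a miner may publish several blocks for one round?
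\end{itemize}

\begin{thebibliography}{99}
\bibitem{BKMQR} E.~Blum, A.~Kiayias, C.~Moore, S.~Quader and A.~Russell. The combinatorics of the longest-chain rule: Linear consistency for proof-of-stake blockchains. In \emph{SODA}, 2020. arXiv:1911.10187.
\bibitem{BNPW} J.~Brown-Cohen, A.~Narayanan, A.~Psomas and S.~M. Weinberg. Formal barriers to longest-chain proof-of-stake protocols. In \emph{EC}, 2019. arXiv:1809.06528.
\bibitem{ES} I.~Eyal and E.~G. Sirer. Majority is not enough: Bitcoin mining is vulnerable. In \emph{Financial Cryptography}, 2014.
\bibitem{Feller} W.~Feller. \emph{An Introduction to Probability Theory and Its Applications}, volume~I, third edition. Wiley, 1968.
\bibitem{FW} M.~V.~X. Ferreira and S.~M. Weinberg. Proof-of-stake mining games with perfect randomness. In \emph{EC}, 2021. arXiv:2107.04069.
\bibitem{Hein} A.~Hein. \emph{Searching for Optimal Strategies in Proof-of-Stake Mining Games with Access to External Randomness}. Senior thesis, Princeton University, 2022. Cited from memory.
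\bibitem{KKKT} A.~Kiayias, E.~Koutsoupias, M.~Kyropoulou and Y.~Tselekounis. Blockchain mining games. In \emph{EC}, 2016. arXiv:1607.02420.
\bibitem{KRDO} A.~Kiayias, A.~Russell, B.~David and R.~Oliynykov. Ouroboros: A provably secure proof-of-stake blockchain protocol. In \emph{CRYPTO}, 2017.
\bibitem{Lee} S.~Lee. Revisiting optimal selfish mining: Revenue bounds and optimal stationary policies. arXiv:2612.24760, 2026.
\bibitem{MPT} M.~Mueller-Frank, M.~Pan and O.~Tamuz. Decentralized equilibrium for Bitcoin mining. arXiv:2604.06092, 2026.
\bibitem{SNS} A.~Sakurai, T.~Nakai and K.~Shudo. Near-tight theoretical bounds for incentive compatibility in Bitcoin mining. arXiv:2607.24415, 2026.
\bibitem{SSZ} A.~Sapirshtein, Y.~Sompolinsky and A.~Zohar. Optimal selfish mining strategies in Bitcoin. In \emph{Financial Cryptography}, 2016. arXiv:1507.06183.
\end{thebibliography}

\appendix
\section{The Upper Bound}\label{sec:nsm}

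Nothing above depends on this appendix. The strategy, called nothing-at-stake selfish mining, and its revenue are due to Ferreira and Weinberg~\cite[Theorem~3.4]{FW}. We only condense the calculation.

\begin{theorem}[\cite{FW}]
For $\alpha<1/2$, Miner~1 has a strategy with revenue
\[
\frac{4\alpha^2-8\alpha^3-\alpha^4+7\alpha^5-3\alpha^6}{1-\alpha-2\alpha^2+3\alpha^4-3\alpha^5+\alpha^6}.
\]
This exceeds $\alpha$ exactly when $\alpha(\alpha+1)(\alpha+2)>1$, and in particular for $\alpha>0.324718$.
\end{theorem}
\begin{proof}
Miner~1 plays in cycles, and treats the tip at the start of each cycle as the genesis block. We describe a cycle by its sequence of creators. If it starts with $2$, it ends at once. If it starts with $11$, Miner~1 waits until it has created just one more block than Miner~2 in the cycle, then publishes all of these blocks as a path and ends the cycle. The wait lasts $1/(1-2\alpha)$ rounds in expectation, and by Wald's identity Miner~1 creates an expected $\alpha/(1-2\alpha)$ blocks during it.

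If the cycle starts with $12$, there is a \emph{tie}: Miner~1 holds one block that can compete with the tip. From a tie, play continues as follows.
\begin{center}
\begin{tabular}{c|c|l}
next creators&probability&outcome\\ \hline
$1$&$\alpha$&Miner 1 publishes and wins 2 blocks; the cycle ends\\
$211$&$\alpha^2\beta$&Miner 1 publishes and wins 3 blocks; the cycle ends\\
$22$&$\beta^2$&Miner 2 keeps 3 blocks; the cycle ends\\
$212$&$\alpha\beta^2$&Miner 2 keeps 2 blocks; the newest two form a tie
\end{tabular}
\end{center}
The expected numbers of blocks that the miners add to the longest path in one cycle are therefore
\[
m_1=\alpha^2\Big(2+\frac{\alpha}{1-2\alpha}\Big)+\alpha\beta\,\frac{2\alpha+3\alpha^2\beta}{1-\alpha\beta^2},
\qquad
m_2=\beta+\alpha\beta\,\frac{3\beta^2+2\alpha\beta^2}{1-\alpha\beta^2}.
\]
The cycles are i.i.d.\ with finite mean length, so the revenue is $m_1/(m_1+m_2)$ by the law of large numbers. Multiplying the numerator and denominator by $(1-2\alpha)(1-\alpha\beta^2)>0$ gives the stated fraction. Its numerator minus $\alpha$ times its denominator equals $\alpha\beta^3\big(\alpha(\alpha+1)(\alpha+2)-1\big)$.
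\end{proof}

\end{document}
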